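\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,paralist,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lk}{lk}

\title{Causal triangulations, collapses and ergodic moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Pachner theorem for four-dimensional causal triangulations. Two of them are connected by the Monte Carlo moves of Ambj{\o}rn, Jurkiewicz and Loll together with one further move, which inserts or removes six simplices, if and only if they are isomorphic as PL bundles over the time circle. This solves the problem of finding a provably ergodic set of moves for causal dynamical triangulations in dimension four.
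\end{abstract}

\maketitle

\section{Introduction}

Any two triangulations of a closed PL manifold are connected by Pachner moves \cite{Pachner}, each of which retriangulates a small ball. On a surface, for example, one may switch the diagonal of a quadrilateral, or insert or delete a vertex of degree three. This theorem is the reason that triangulations can be sampled by a random walk. In the language of Monte Carlo simulation, the moves are \emph{ergodic}.

Causal dynamical triangulations, a lattice approach to quantum gravity (see \cite{Survey} for a survey), require sampling from a smaller class. A \emph{causal triangulation} is a triangulated closed $4$-manifold whose vertices lie on $T$ disjoint triangulated $3$-manifolds, the \emph{slices}. These are ordered cyclically, and every $4$-simplex joins two consecutive ones. Extending the number of the slice affinely gives a \emph{time function} with values in $\R/T\Z$. Pachner's theorem does not apply to this class. Inserting a vertex into a $4$-simplex already leads out of it, and so does barycentric subdivision.

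In 2001, Ambj{\o}rn, Jurkiewicz and Loll \cite[Section 7]{AJL} introduced moves that stay in the class. They are known as the $(2,8)$, $(4,6)$, $(2,4)$ and $(3,3)$ moves and their inverses, and we call them \emph{flips}. A simulation samples the intended ensemble only if its moves are ergodic \cite[Section 6.2]{Gorlich}. The lack of a proof is recorded in \cite[Section 1.4]{GS}, and we know of no published proof of ergodicity for any set of moves in dimension four.

We obtain an ergodic set by relaxing the $(2,8)$ move. Suppose that the link of a vertex $v$ contains the boundary $\Gamma$ of a triangular bipyramid, with its equator in the slice of $v$ and one tip in each neighboring slice. Cut the triangulation open along the six tetrahedra of the cone $v*\Gamma$, so that $v$ becomes two vertices $v_1,v_2$. Fill the gap with the six $4$-simplices of $v_1v_2*\Gamma$. We call this a \emph{splitting move}. It alters only six gluings, although both new vertices may have large degree. Vertex splittings of this kind have long been used for two-dimensional causal triangulations \cite{AJL2}.

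The time function is a bundle projection (Lemma~\ref{lem:product}), so it has a monodromy. We prove:

\begin{thm}\label{thm:main}
Let $K$ and $K'$ be four-dimensional causal triangulations with the same number $T\ge 3$ of slices. Then the following are equivalent.
\begin{compactenum}[(1)]
\item Some PL homeomorphism from $K$ to $K'$ commutes with the time functions.
\item The monodromies of $K$ and $K'$ are conjugate up to isotopy.
\item $K$ and $K'$ are connected by flips, splitting moves and their inverses.
\end{compactenum}
\end{thm}

For the two topologies used in simulations, the monodromy is trivial.

\begin{cor}\label{cor:main}
Let $\Sigma$ be the $3$-sphere or the $3$-torus, and let $T\ge3$. Flips, splitting moves and their inverses are ergodic on the causal triangulations of $\Sigma\times S^1$ with $T$ slices homeomorphic to $\Sigma$.
\end{cor}

The method comes from the cubical Pachner theorem of Adiprasito and Liu \cite{AL}. They subdivide only in ways that respect the given structure, arrange for collapsibility, use derived subdivisions to turn collapses into shellings as in Whitehead \cite{Whitehead}, and read the shelling steps as moves. The fibers of their confinement map are stars, and so collapse automatically. Here the complexes to be collapsed are the fibers of the projection from an intermediate time level to a slice. We call them \emph{shadows}. They are contractible, and the splitting move serves to make them collapsible. Where they are collapsible from the start, our proof uses flips alone. We do not address whether the splitting move can be omitted in general.

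\section{Preliminaries}

\subsection{Basic definitions}

Unless stated otherwise, complexes are finite and simplicial, and manifolds, homeomorphisms and isotopies are PL; see \cite{RS}. Subdivisions are linear. We identify a face with its vertex set and with the simplex it spans. We write $\lk_X\sigma$ for the link of $\sigma$ in $X$, and $X-v$ for the complex of faces not containing the vertex $v$. The \emph{open star} of $\sigma$ is the union of the relative interiors of the faces containing it. Homology has coefficients in $\Z/2$.

A complex is \emph{collapsible} if elementary collapses reduce it to a vertex. It is \emph{PL collapsible} if some subdivision is collapsible, or equivalently if it collapses to a point as a polyhedron \cite{Whitehead}. In dimension at most three, every subdivision of a collapsible complex is collapsible \cite{Chillingworth}.

The next definition follows \cite{AJL,DJ}.

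\begin{dfn}
A \emph{sandwich} is a triangulated compact connected $4$-manifold with two boundary components, which are induced subcomplexes and together contain all vertices. These are its \emph{ends}, the \emph{bottom} and the \emph{top}. A face is \emph{spatial} if it lies in an end, and \emph{timelike} otherwise. The time function $t$ is $0$ on the bottom, $1$ on the top, and affine on faces.

A \emph{causal triangulation} consists of $T\geq 3$ sandwiches in cyclic order, with the top of each identified with the bottom of the next. The ends are its \emph{slices}.
\end{dfn}

\begin{lem}\label{lem:product}
A sandwich $S$ with bottom $\Sigma$ admits a time-preserving homeomorphism to $\Sigma\times[0,1]$.
\end{lem}

\begin{proof}
The polytopal complexes $t^{-1}[\eps,1-\eps]$ and $t^{-1}(1/2)\times[\eps,1-\eps]$ are combinatorially isomorphic, and all their vertices lie on the two extreme levels. Triangulating both by pulling the vertices in the same order gives a time-preserving homeomorphism.

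Next, triangulate a collar of the bottom so that both $t$ and the collar coordinate $s$ are affine on simplices. For small $\eps$, the same argument applies to the polytopal complexes $\{t\le\eps\}$ and $\{s\le\eps\}$. Treat the top likewise, and concatenate the three products.
\end{proof}

A causal triangulation is therefore a mapping torus. Its gluing map, defined up to isotopy, is the \emph{monodromy}. The equivalence of (1) and (2) in Theorem~\ref{thm:main} is the usual classification of bundles over a circle.

\subsection{Flips and splitting moves}

Suppose that a face $A$ has link $\partial B*C$, where $B$ is not a face. The \emph{exchange} $(A,B)$ replaces $A*\partial B*C$ by $\partial A*B*C$.

\begin{dfn}[Flips]
A \emph{timelike flip} is an exchange in one sandwich with $|A|+|B|=6$, where each of $A$ and $B$ has vertices in both ends. A \emph{spatial flip} is an exchange with $|A|+|B|=5$, where all vertices of $A\cup B$ belong to one slice. In the second case $B$ may be a new vertex, and $C$ consists of one past and one future vertex.
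\end{dfn}

The timelike flips are the moves $(2,4)$, $(4,2)$ and $(3,3)$, and they do not change the slices. The spatial flips are the moves $(2,8)$, $(8,2)$, $(4,6)$ and $(6,4)$.

\begin{dfn}[Splitting move]
Let $v$ be a vertex of a causal triangulation $K$ and let $\gamma$ be a $3$-cycle in its slice. Let $u$ and $w$ be vertices of the preceding and the following slice, and assume that $\Gamma=(u*\gamma)\cup(w*\gamma)$ lies in $\lk_Kv$. Then $\Gamma$ divides this $3$-sphere into balls $D_1$ and $D_2$. The \emph{splitting move} replaces the star of $v$ by
\[(v_1*D_1)\ \cup\ (v_2*D_2)\ \cup\ (v_1v_2*\Gamma),\]
where $v_1$ and $v_2$ belong to the slice of $v$.
\end{dfn}

In each of the two sandwiches at $v$, the link of $v$ is a ball that is cut along a properly embedded disk, so the result is again a causal triangulation. The $(2,8)$ move is the case in which $D_2$ consists of two tetrahedra.

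\begin{lem}\label{lem:invariant}
Flips and splitting moves preserve a causal triangulation up to time-preserving homeomorphism. For a timelike flip, the homeomorphism can be taken to fix the slices.
\end{lem}

\begin{proof}
For a timelike flip, place $A\cup B$ in $\R^4$ so that the relative interiors of $A$ and $B$ meet in a single point, which has time $1/2$ in both. The two sides of the flip are then the two triangulations of the convex hull, on which time is affine. A spatial flip is the suspension of a retriangulation of a ball in a slice.

Let $K'$ arise from $K$ by a splitting move. Contracting $v_1v_2$ gives a time-preserving map $K'\to K$ whose point preimages are points or segments. After trivializing both bundles over $[0,T]$, we obtain a path of cellular maps $f_s\colon\Sigma'\to\Sigma$ with $f_0\varphi'=\varphi f_T$, where $\varphi',\varphi$ are the monodromies.

Cellular maps of closed $3$-manifolds are uniform limits of topological homeomorphisms \cite{Armentrout,Siebenmann}. Moreover, there is $\eps>0$ such that $\eps$-close homeomorphisms onto $\Sigma$ are topologically isotopic \cite{EK}. Hence all homeomorphisms sufficiently close to some $f_s$ lie in one isotopy class, and this class conjugates $\varphi'$ to $\varphi$. In dimension three, topological and PL isotopy classes of homeomorphisms agree \cite[Essay V]{KS}.
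\end{proof}

\subsection{From shellings to flips}

Reading shelling steps as moves is classical \cite{Pachner,Lickorish}. We have to make sure that only causal moves occur. Recall that a facet $F$ removed from a ball $W$ by a shelling step has a partition $F=P\sqcup R$ such that $F$ meets the remaining ball in $P*\partial R$. Here $P$ is an interior face of $W$, and $R$ lies in no other facet.

\begin{lem}\label{lem:shell}
Let $A$ be a timelike face of a sandwich $S$, and let $W$ be a shellable ball with $\partial W=\lk_SA$. Assume that every interior face of $W$ has vertices in both ends and is not a face of $S$. Then $A*\partial W$ can be replaced by $\partial A*W$ using timelike flips.
\end{lem}

\begin{proof}
If $W$ is a simplex, this is one flip. Otherwise, remove a facet $F=P\sqcup R$ so that a shellable ball $W'$ remains. The link of $A\cup R$ is $\partial P$, so $(A\cup R,P)$ is a timelike flip. It creates $\partial A*F$ and changes the link of $A$ to $\partial W'$. It creates no interior face of $W'$, so induction applies.
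\end{proof}

\begin{lem}\label{lem:stellar}
The stellar subdivision of a causal triangulation $K$ at a spatial face $\sigma$ is a composition of flips.
\end{lem}

\begin{proof}
For a tetrahedron it is a single spatial flip. In the other cases, the sphere $L=\lk_K\sigma$ is divided into a past and a future side by the link $E$ of $\sigma$ in its slice, and $E$ is an induced subcomplex.

For a full-dimensional ball $D\subset L$, let $K_D$ be obtained by replacing $\sigma*D$ with the cone over its boundary. The apex $v$ is assigned to the slice of $\sigma$. If a shelling step removes $P\sqcup R$ from $D$ and leaves $D'$, then the exchange $(\sigma\cup P,v\cup R)$ turns $K_{D'}$ into $K_D$. This is a timelike flip when neither $P$ nor $R$ lies in $E$.

If $\sigma$ is a triangle, then $L$ is a cycle and $E$ consists of two points $x,y$. For $D$ the star of $x$, a spatial flip produces $K_D$. Enlarge $D$ edge by edge to $L-y$, using timelike flips, and finish with the spatial flip $(\sigma,vy)$.

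Now let $\sigma$ be an edge. Call a disk $D\subset L$ \emph{admissible} if $\partial D$ has exactly two vertices $x,y$ on $E$, and has both past and future vertices. Then $D\cap E$ is a path from $x$ to $y$. We show by induction on the size of $D$ that $K_D$ is obtained from $K$ by flips. Consider a triangle $xuz$ of $D$, where $xu$ is a boundary edge and, say, $u$ is a future vertex.

Suppose first that $z\notin E$. If $z$ is interior to $D$, remove the triangle, with $P=z$ and $R=xu$. If $uz$ is a boundary edge, remove it, with $P=xz$ and $R=u$. Otherwise $uz$ is a chord that cuts off a disk with only future vertices. Pass to a smallest such disk, and consider its triangle on an edge of $\partial D$. Either its third vertex is interior or it has two edges on $\partial D$, so it can be removed. In all three cases a timelike flip leads to a smaller admissible disk.

We may therefore assume that all triangles on the four boundary edges at $x$ and $y$ have their third vertex in $E$. The star of $x$ in $D$ then consists of the two triangles on the first edge $xz$ of $D\cap E$, and likewise at $y$. If $z\ne y$, then $D-x$ is admissible, and the spatial flip $(\sigma\cup z,vx)$ turns $K_{D-x}$ into $K_D$. If $z=y$, then $D$ consists of these two triangles, and one spatial flip turns $K$ into $K_D$. This completes the induction.

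Finally, take for $D$ the complement of the two triangles on an edge $xy$ of $E$. The spatial flip $(\sigma,vxy)$ turns $K_D$ into the stellar subdivision.
\end{proof}

\subsection{Shadows and retriangulations}

Let $\sigma$ be a spatial face of a sandwich $S$. Its link is a ball of dimension $3-\dim\sigma$, whose boundary is induced by the vertices in the end containing $\sigma$. The \emph{shadow} $X_\sigma$ is the part of the link that lies in the opposite end. It is a deformation retract of the interior of the ball, and so is contractible. Contractible subcomplexes of a disk are collapsible, which gives
\begin{equation}\label{eq:planar}
X_\sigma\text{ is collapsible whenever }\dim\sigma>0.
\end{equation}
Note that $X_\rho\subseteq X_\sigma$ if $\sigma\subseteq\rho$. The shadow of a point in an end is that of the smallest face containing it. We call a face or a point \emph{plain} if its shadow is a simplex.

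A triangulation $R$ of an end is \emph{adapted} if the shadow is constant on the relative interior of each of its faces. Every subdivision is adapted. Joining each face of $R$ to its shadow gives a complex $S[R]$, a \emph{retriangulation} of $S$. A common subdivision of $R$ and the old end induces a common subdivision of $S[R]$ and $S$. So $S[R]$ is a sandwich, homeomorphic to $S$ by a time-preserving map that fixes the ends. The shadows of all points in both ends remain the same as sets. In particular, the two ends can be retriangulated independently.

To compare retriangulations we use regular triangulations, as is done for Pachner moves in \cite{IS}. Let $\Pi$ be a polytopal complex and let $V$ be a finite set of points containing its vertices. Generic heights on $V$ induce a \emph{regular} triangulation of $\Pi$, by taking the lower convex hull over each cell. Along a generic path of heights, this triangulation changes by exchanges $(A,B)$ in which the relative interiors of $A$ and $B$ meet in one point \cite[Chapter 7]{GKZ}. Every subdivision of a simplicial complex has a regular refinement: cut by enough hyperplanes, take the sum of the distances to them as height, and perturb.

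\begin{lem}\label{lem:retriangulate}
Replacing a slice of a causal triangulation by a triangulation adapted to both adjacent sandwiches is a composition of flips.
\end{lem}

\begin{proof}
By passing to a common subdivision, we may assume that the slice $R$ is replaced by a subdivision $R'$. Choose a regular triangulation $R''$ of $R$ that refines $R'$. It is also a regular triangulation of $R'$, so it suffices to treat regular subdivisions.

A generic path of heights connects $R$ to $R''$ by exchanges, through subdivisions of $R$. The two sides of each exchange have the same stellar subdivision at the common point of $A$ and $B$. Now apply Lemma~\ref{lem:stellar}.
\end{proof}

\subsection{Changing one sandwich at a time}

From now on, the ends of a sandwich are triangulations of two given PL manifolds. A \emph{chain} is a cyclic sequence of $T$ sandwiches in which the top of each and the bottom of the next triangulate the same manifold, possibly in different ways. Subdividing the ends turns a chain into a causal triangulation. By Lemma~\ref{lem:retriangulate}, the result is unique up to flips.

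Write $S\equiv S'$ if two sandwiches between the same manifolds are connected by timelike flips and retriangulations. In that case there is a time-preserving homeomorphism between them that fixes the ends.

\begin{prp}\label{prp:chain}
If $S\equiv S'$, then replacing $S$ by $S'$ in a chain changes the associated causal triangulation only by flips.
\end{prp}

\begin{proof}
By Lemma~\ref{lem:retriangulate}, we may assume that $S$ and $S'$ differ by one timelike flip. Let $\Pi$ consist of the polytope from the proof of Lemma~\ref{lem:invariant} and the simplices common to $S$ and $S'$. Its cells meet in faces. The triangulations $S$ and $S'$ of $\Pi$ are induced by functions $\omega$ and $\omega'$ that are convex on each cell.

Choose regular subdivisions of the two ends, with heights $\eta$, that refine the ends of the neighboring sandwiches. For small $\eps>0$, the resulting retriangulations of $S$ and $S'$ are induced by $\omega+\eps\eta$ and $\omega'+\eps\eta$. The heights that induce the chosen subdivisions on the ends form an open convex set. Connect our two heights by a generic path in this set.

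Every exchange $(A,B)$ along the path preserves the ends, so $A$ and $B$ are timelike. Hence $\lk A=\partial B*C$ for a possibly empty sphere $C$ of dimension at most one. The ball $B*C$ is shellable, and Lemma~\ref{lem:shell} applies to it.
\end{proof}

\section{Collapsing shadows}

The central step converts a collapse of a shadow into flips. As in \cite[Section 3]{AL}, a derived subdivision provides the room in which each elementary collapse becomes a shelling.

\begin{prp}\label{prp:collapse}
Let $\sigma$ be a spatial face of a sandwich with collapsible shadow, and let $U$ be its open star in the end containing it. Using timelike flips and stellar subdivisions at spatial faces strictly containing $\sigma$, one can arrange that
\begin{compactenum}[(i)]
\item the shadow of $\sigma$ is a vertex,
\item every point of $U$ is plain, and
\item all other points of that end keep their shadows.
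\end{compactenum}
\end{prp}

\begin{proof}
Say that $\sigma$ lies in the bottom. We use descending induction on $\dim\sigma$, the case of a tetrahedron being trivial. We perform one elementary collapse of $X_\sigma$ at a time. Throughout, we maintain (iii) and the property that every face in $U$ not containing $\sigma$ is plain. Once $X_\sigma$ is a vertex, all bottom faces containing $\sigma$ have that vertex as their shadow, and we are done.

If a bottom face $\rho\supsetneq\sigma$ is not plain, apply the induction hypothesis to it, as we may by \eqref{eq:planar}. This preserves $X_\sigma$ and lowers the number of bottom faces that are not plain. So assume that all such $\rho$ are plain, and stellarly subdivide them in order of decreasing dimension. Afterwards, let $q$ be a nonempty face of the link of $\sigma$ in the bottom. The relative interiors of the faces $q\cup\sigma'$, for $\sigma'\subseteq\sigma$, lie in the relative interior of one old face $\rho$. Thus
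\begin{equation}\label{eq:derived}
X_q=X_{q\cup\sigma'}\text{ for all }\sigma'\subseteq\sigma,\text{ and this shadow is a simplex.}
\end{equation}

Let the next elementary collapse of $X_\sigma$ remove $\tau$ and $\tau\cup z$, and put $A=\sigma\cup\tau$. The link of $A$ is a sphere of dimension at most two whose only top vertex is $z$. Hence $Q=\lk A-z$ is a shellable ball in the bottom, and $W=z*Q$ is a shellable ball with boundary $\lk A$.

The interior faces of $W$ are the sets $z\cup q$ with $q$ an interior face of $Q$. For such $q$, the simplex $X_{q\cup\sigma}\subseteq X_\sigma$ contains $\tau$ but not $\tau\cup z$, so it equals $\tau$. By \eqref{eq:derived} we have $X_q=\tau$, and therefore $z\cup q$ is not a face of the sandwich. Lemma~\ref{lem:shell} now replaces $A*\partial W$ by $\partial A*W$.

This removes the faces containing $A$, and adds the faces $A'\cup z\cup q$ with $A'\subsetneq A$ and $q$ interior to $Q$. So $X_\sigma$ loses exactly $\tau$ and $\tau\cup z$. A bottom face not containing $\sigma$ is affected only if it has the form $q\cup\sigma'$ for such a $q$. Its shadow then grows from $\tau$ to the simplex $\tau\cup z$.
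\end{proof}

This allows us to slide a sandwich along its neighbor. For a homeomorphism $g$ of the bottom manifold, let $gS$ be the sandwich $S$ with its bottom moved by $g$. Thus the shadow of $g(p)$ in $gS$ is the shadow of $p$ in $S$. Since $S\equiv S'$ implies $gS\equiv gS'$, the set
\[G(S)=\{g: gS\equiv S\}\]
is a group that depends only on the equivalence class of $S$. It contains every $g$ that preserves shadows, because $gS$ is then a retriangulation of $S$.

We use the following theorem of Hudson and Zeeman \cite{HZ}. Given an open cover of a closed manifold, every homeomorphism isotopic to the identity is a product of homeomorphisms supported in members of the cover.

\begin{cor}\label{cor:slide}
Let $S$ be a sandwich.
\begin{compactenum}[(a)]
\item If all bottom faces are plain, then $G(S)$ contains every homeomorphism isotopic to the identity.
\item In general, let $v$ be a bottom vertex, and let $E$ be a disk in its link $\Lambda$ in the bottom. Then there is $g\in G(S)$ fixing $v$ such that, in $gS$, all points of $(v*E)\setminus\{v\}$ close to $v$ have one and the same vertex as their shadow.
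\end{compactenum}
\end{cor}

\begin{proof}
(a) By Proposition~\ref{prp:collapse}, every point has a neighborhood on which the shadow is constant in some equivalent sandwich. Homeomorphisms supported in this neighborhood lie in $G(S)$. Apply the theorem of Hudson and Zeeman.

(b) For a point $q\in\Lambda$, subdivide so that $vq$ is an edge, and apply Proposition~\ref{prp:collapse} to this edge. In the resulting sandwich the shadow is constant on
\[\{(1-s)v+sx:\ 0<s\le\eps,\ x\in E_q\},\]
for some $\eps>0$ and some disk neighborhood $E_q$ of $q$ in $\Lambda$. Let $\varphi$ be a homeomorphism of $\Lambda$ supported in $E_q$. Take the cone over $\varphi$ for $s\le\eps/2$, and the identity outside the displayed set. Extend this over the remaining ball by coning. The result preserves shadows, so it lies in $G(S)$.

Now apply the theorem of Hudson and Zeeman to $\Lambda$. It shows that for every $\varphi$ isotopic to the identity, some $g\in G(S)$ agrees near $v$ with the cone over $\varphi$. Choose $\varphi$ so that $\varphi^{-1}(E)$ lies in the interior of a triangle. The claim follows because the shadow of a tetrahedron is a vertex.
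\end{proof}

Call a sandwich \emph{tame} if the shadows of its bottom vertices are PL collapsible. By \eqref{eq:planar}, retriangulation preserves this property.

\begin{prp}\label{prp:tame}
Let $S$ and $S'$ be tame sandwiches between the same manifolds. If some time-preserving homeomorphism between them fixes the ends, then $S\equiv S'$.
\end{prp}

The proof uses a description of sandwiches with plain bottom.

\begin{lem}\label{lem:dual}
Suppose that all bottom faces of $S$ are plain. Then for each top face $\tau$, the shadow $X_\tau$ is a ball of dimension $3-\dim\tau$ with boundary $\bigcup_{\tau'\supsetneq\tau}X_{\tau'}$. Its interior is the set of points with shadow $\tau$.
\end{lem}

\begin{proof}
The set $X_\tau$ consists of the points whose shadow is a simplex containing $\tau$, so the last claim follows from the first. We use descending induction on $\dim\tau$, starting from the trivial case of a tetrahedron.

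Let $\Lambda$ be the link of $\tau$ in the top. By induction, the balls $X_{\tau\cup\lambda}$, for nonempty $\lambda\in\Lambda$, form a ball complex isomorphic to that of the dual cells $\lambda^*$ of $\Lambda$. Hence the subcomplex $\bigcup_\lambda\lambda*X_{\tau\cup\lambda}$ of $\lk_S\tau$ is homeomorphic to $\bigcup_\lambda\lambda*\lambda^*$. The latter is the standard triangulation of $\Lambda\times[0,1]$ joining $\Lambda$ to its barycentric subdivision. So this subcomplex is a collar of the boundary of the ball $\lk_S\tau$. The closure of its complement is $X_\tau$, which is therefore a ball with the stated boundary.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prp:tame}}]
Give the two tops a common subdivision in which the shadows of all bottom faces of $S$ and $S'$ are collapsible. Apply Proposition~\ref{prp:collapse} to bottom faces that are not plain until none is left. This is possible because each application makes an open star plain and changes no other shadow in the bottom.

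By Lemma~\ref{lem:dual}, the shadows of the top faces in $S$ and in $S'$ now form two isomorphic ball decompositions of the bottom. Let $g$ be a homeomorphism taking the first to the second, cell by cell. Then $S'$ is a retriangulation of $gS$.

We thus have a time-preserving homeomorphism from $S$ to $gS$ that fixes the ends. As a map from $S$ to itself, it is the identity on the top and $g^{-1}$ on the bottom. By Lemma~\ref{lem:product}, $g$ is isotopic to the identity. Corollary~\ref{cor:slide}(a) gives $S\equiv gS\equiv S'$.
\end{proof}

The last ingredient is a local criterion for PL collapsibility.

\begin{lem}\label{lem:criterion}
Let $X$ be an acyclic subcomplex of the interior of a triangulated $3$-ball. If $H_1(\lk_Xx)=0$ for every vertex $x$, then $X$ is PL collapsible.
\end{lem}

\begin{proof}
We show that the polyhedron $X$ collapses to any face $f$ that is a vertex, or an edge whose link in $X$ is not a circle. We use induction on the number of faces.

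If some vertex has a disconnected link, call it $e$. Otherwise, suppose that some edge $e=xy$ has a disconnected link. As $\lk x$ is connected and $H_1(\lk x)=0$, the Mayer--Vietoris sequence shows that the components of $\lk e$ correspond bijectively to those of $\lk x-y$. The same holds at $y$.

In both cases, $e$ separates its regular neighborhood. Since $H_1(X)=0$, it separates $X$. So $X=X_1\cup X_2$ for proper subcomplexes with $X_1\cap X_2=e$, and we may assume $f\subseteq X_1$. Both pieces inherit the hypotheses, again by Mayer--Vietoris. By induction $X_2$ collapses to $e$, and $X_1$ collapses to $f$.

It remains to treat the case that all vertex and edge links are connected or empty. Each nonempty vertex link is then a point, an edge, or a connected surface with $H_1=0$, that is, a disk or a sphere. Adjacent vertices have links of equal dimension. So $X$ is a simplex of dimension at most two, or an acyclic $3$-manifold. In the latter case its boundary is a sphere, and $X$ is a ball by Alexander's theorem. A ball collapses to any point and to any arc in its boundary.
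\end{proof}

\section{Causal Pachner Theorem}

We have seen that (1) and (2) of Theorem~\ref{thm:main} are equivalent, and Lemma~\ref{lem:invariant} shows that (3) implies (1). For the converse, we use splitting moves to make all sandwiches tame.

For a complex $Y$, let $c(Y)$ be its number of components minus one, with $c(\varnothing)=0$. For a sandwich $S$, put
\[\mu(S)\ =\ \sum_b\ \sum_r\ c(\lk_{X_b}r),\]
where $b$ runs over the top vertices and $r$ over the vertices of $X_b$. Plain vertices $b$ contribute nothing.

\begin{lem}\label{lem:zero}
If $\mu(S)=0$, then $S$ is tame.
\end{lem}

\begin{proof}
Let $r$ be a bottom vertex and $b$ a vertex of $X_r$. In the $2$-sphere $\lk_S(rb)$, the bottom vertices induce $\lk_{X_b}r$ and the top vertices induce $\lk_{X_r}b$. The former is connected or empty, so $H_1(\lk_{X_r}b)=0$ by Alexander duality. Thus Lemma~\ref{lem:criterion} applies to $X_r$ inside the ball $\lk_Sr$.
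\end{proof}

\begin{lem}\label{lem:split}
Let $S$ be a sandwich in a chain, followed by $S^+$, and assume $\mu(S)>0$. Then flips and one splitting move lead to a chain in which $\mu(S)$ is smaller. Only $S$ and $S^+$ change, and if $S^+$ was tame, it remains so.
\end{lem}

\begin{proof}
All preparations below replace sandwiches by equivalent ones, so they are realized by flips (Proposition~\ref{prp:chain}).

First apply Proposition~\ref{prp:collapse} to top faces of $S$ of positive dimension until they are all plain. The old top vertices keep their shadows and the new ones are plain, so $\mu(S)$ does not change. For the same reason, it is unchanged by any further retriangulation of the top. Subdivide so that the top of $S$ equals the bottom of $S^+$. Choose $b$ and $r$ such that $\lk_{X_b}r$ is disconnected.

\emph{Finding a separating annulus.} In the $2$-sphere $\Omega=\lk_S(rb)$, let $Y$ be the union of the closed stars of the bottom vertices. Suppose that the stars of two bottom vertices $x\neq x'$ share a top vertex $q$. Then $x$, $x'$ and $r$ lie in the simplex $X_{bq}$, so $x$ and $x'$ are adjacent in $\Omega$. It follows that $Y$ has as many components as $\lk_{X_b}r$. Hence $\Omega\setminus Y$ contains an annulus $N$ with bottom vertices on both sides.

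The set $\Omega\setminus Y$ is the union of the open top faces $q$ with $X_{b\cup q}=r$. So $N$ lies in the link of $b$ in the top, and the points of $(b*N)\setminus\{b\}$ close to $b$ have shadow $r$ in $S$. Let $E$ be a disk in that link, consisting of $N$ and one of its two complementary disks.

\emph{Preparing the other side.} By Corollary~\ref{cor:slide}(b), we may replace $S^+$ by some $gS^+$ in which the points of $(b*E)\setminus\{b\}$ close to $b$ have a single vertex $w$ as their shadow. Pass again to a common subdivision, fine near $b$, in which the two cones are subcomplexes. Keep the names $N$ and $E$ for their intersections with the new link of $b$. Now all of $(b*N)\setminus\{b\}$ has shadow $r$ in $S$, and all of $(b*E)\setminus\{b\}$ has shadow $w$ in $S^+$.

\emph{Shortening the cycle.} Push the interior of $N$ towards $b$ to obtain a parallel annulus $N'$ with the same boundary. Triangulate $N'$ so that its boundary is unchanged and induced, and so that it has a $3$-cycle $\gamma$ as a core curve. Extend the triangulation of the torus $N\cup N'$ to the solid torus between the two annuli, keeping the torus induced, and cone $N'$ to $b$. This retriangulates $b*N$ without changing $N\cup(b*\partial N)$.

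The new triangulation is adapted to both sandwiches, since the shadows are constant on $(b*N)\setminus\{b\}$. In the links of $b$ and of $rb$, the annulus $N$ has been replaced by $N'$. In particular, $\gamma$ has bottom vertices on both sides in $\Omega$.

\emph{Splitting.} The link of $b$ now contains $(r*\gamma)\cup(w*\gamma)$, and we split $b$ along this sphere. The sphere has only one vertex in each neighboring slice, so the operation commutes with subdividing those slices. It is therefore a splitting move on the causal triangulation associated with the chain.

In $S$, the disk $r*\gamma$ divides $X_b$ into the two new shadows, which meet only in $r$. Each receives at least one component of $\lk_{X_b}r$, and all other terms of $\mu(S)$ are unchanged. So $\mu(S)$ drops by one.

In $S^+$, the disk $w*\gamma$ cuts off from the link of $b$ a cone with apex $w$ over a spatial disk. So one new vertex has shadow $w$, the other has the old shadow of $b$, and the remaining bottom vertices keep their shadows. Neither this, nor retriangulation, nor moving the bottom by $g$ destroys tameness.
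\end{proof}

Now let $K$ and $K'$ satisfy (1), and regard them as chains. Apply Lemma~\ref{lem:split} to each sandwich in turn until its value of $\mu$ is zero. It is then tame by Lemma~\ref{lem:zero}, and it stays tame while the others are treated. We obtain chains $(S_i)$ and $(S_i')$ of tame sandwiches.

By Lemma~\ref{lem:invariant}, there is still a time-preserving homeomorphism between the two chains. Use it to identify corresponding slices. Then $S_i\equiv S_i'$ for every $i$ by Proposition~\ref{prp:tame}. By Proposition~\ref{prp:chain}, we can replace the $S_i$ by the $S_i'$ one after another using flips. This proves (3), and completes the proof of Theorem~\ref{thm:main}. \qed

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:main}}]
For the $3$-sphere, the total space is orientable. So the monodromy preserves orientation, and is isotopic to the identity \cite{RS}. For the $3$-torus, the total space has abelian fundamental group. So the monodromy acts trivially on $\pi_1$ and is homotopic to the identity. By \cite{Waldhausen}, it is isotopic to the identity. In both cases condition (2) of Theorem~\ref{thm:main} holds.
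\end{proof}

\end{document}
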